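\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Landau--Pekar equations]{A long-time adiabatic theorem for the Landau--Pekar equations}
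\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau--Pekar equations in one and three dimensions when the ratio $\epsilon$ of their two time scales is small. Given a spectral gap, we prove that the electron follows its instantaneous ground state with the optimal error $O(\epsilon)$ up to slow times of order $\epsilon^{-2}$, and up to times $e^{c/\epsilon}$ if the initial state is suitably corrected. Earlier results give this accuracy for times of order one. We also show that the approximation by $\epsilon$-independent dynamics due to Frank and Gang holds for every simple negative eigenvalue, without decay or non-resonance conditions. The long-time bounds come from an almost conserved number of excitations.
\end{abstract}

\maketitle

\section{Introduction and main results}

An electron in an ionic crystal polarizes its surroundings and can be trapped by the resulting field. In the classical description of this polaron, due to Landau and Pekar \cite{LaPe}, a complex wave function $\psi$ and a real field $\phi$ on $\R^d$ evolve according to
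\begin{equation}\label{eq:lp}
\begin{cases}
i\epsilon\partial_t\psi = h_\phi\psi \,, \qquad h_\phi:=-\Delta+\phi \,,\\
-\partial_t^2\phi = \phi+\tfrac12 K|\psi|^2 \,,
\end{cases}
\qquad (\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\dot\phi_0)\,.
\end{equation}
Strong coupling corresponds to small $\epsilon$, and then the electron moves much faster than the field. We always take $\|\psi_0\|_2=1$, fix $\kappa>0$, and treat two cases, each with its real Hilbert space $\cF$ of fields:
\begin{align*}
d=1:&\quad K=\kappa\,, && \cF=L^2(\R,\R)\,, && \|f\|_\cF^2=\kappa^{-1}\|f\|_2^2\,,\\
d=3:&\quad K=\kappa(-\Delta)^{-1}, && \cF=\dot H^1(\R^3,\R)\,, && \|f\|_\cF^2=\kappa^{-1}\|\nabla f\|_2^2\,.
\end{align*}
The first is the model of Frank and Gang \cite{FrGa2}, with $\kappa$ the mass of their wave function. The second is the physical model, studied in \cite{LeRaScSe,FeRaSe}. Data in $H^1\times\cF\times\cF$ give rise to a global solution with $\psi\in C(\R,H^1)\cap C^1(\R,H^{-1})$ and $\phi\in C^2(\R,\cF)$, which conserves $\|\psi\|_2$ and the energy
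$$
\cE=\langle\psi,h_\phi\psi\rangle+\|\phi\|_\cF^2+\|\partial_t\phi\|_\cF^2 \,;
$$
see \cite[Lemma 2.1]{FrGa1} and \cite[Section 1]{FrGa2}. Constants may depend on $d$ and $\kappa$ throughout.

An adiabatic theorem for \eqref{eq:lp} says that an electron which starts in a bound state of $h_{\phi_0}$ stays near the corresponding bound state of $h_{\phi_t}$. We ask for which data, and above all for how long, this is true.

\begin{assumption}\label{ass:main}
The fields $\phi_0,\dot\phi_0$ belong to $\cF$, and $\psi_0$ is a real, normalized eigenfunction of $h_{\phi_0}$ for a simple eigenvalue $E_0<0$.
\end{assumption}

Following \cite{FrGa2}, we associate with such data the reference dynamics
\begin{equation}\label{eq:ref}
h_VQ=EQ\,,\qquad -\partial_t^2V=V+\tfrac12KQ^2\,,\qquad (Q,V,\partial_tV)|_{t=0}=(\psi_0,\phi_0,\dot\phi_0)\,,
\end{equation}
where $Q_t$ is real, normalized and continuous in $t$, and $E_t$ is a simple negative eigenvalue. There is a unique solution on a maximal interval $[0,T_*)$; see Proposition \ref{reference}. We put $L_t:=h_{V_t}-E_t$ and write
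$$
e^{i\epsilon^{-1}\int_0^tE_s\,ds}\,\psi_t=\alpha_tQ_t+R_t\qquad\text{with}\qquad\langle Q_t,R_t\rangle=0\,.
$$
We call an eigenvalue \emph{$g$-isolated} if it is negative, simple and at distance at least $g$ from the rest of the spectrum. For any $T<T_*$ there is, by compactness, a $g>0$ such that $E_t$ is $g$-isolated on $[0,T]$.

\begin{theorem}\label{short}
Let Assumption \ref{ass:main} hold with $\cE\leq M$, let $T<T_*$ and let $E_t$ be $g$-isolated on $[0,T]$. There is a $C$, depending only on $M$ and $g$, such that for $t\in[0,T]$ and $\epsilon\in(0,1]$,
\begin{gather}
\label{eq:short1}
\left\|\psi_t-e^{-i\epsilon^{-1}\int_0^tE_s\,ds}Q_t\right\|_{H^1}+|\partial_t\alpha_t|\leq Ce^{Ct}\epsilon\,,\\
\label{eq:short2}
w(t):=\|\phi_t-V_t\|_\cF+\|\partial_t\phi_t-\partial_tV_t\|_\cF\leq Ce^{Ct}\epsilon^2\,.
\end{gather}
In the opposite direction,
\begin{equation}\label{eq:lower}
\liminf_{\epsilon\to0}\ \epsilon^{-2}\int_0^T\|R_t\|_2^2\,dt\geq\int_0^T\|L_t^{-1}\partial_tQ_t\|_2^2\,dt\,,
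\end{equation}
and, if $E_0$ is the lowest eigenvalue, then $\|R_t\|_2^2\leq Cw(t)$.
\end{theorem}

Thus, unless $Q_t$ is constant, the power of $\epsilon$ is optimal in \eqref{eq:short1} and, for ground states, also in \eqref{eq:short2}.

Because of the factor $e^{Ct}$, Theorem \ref{short} reaches at most times of order $\ln(1/\epsilon)$. For longer times we compare $\psi_t$ with the ground state of $h_{\phi_t}$ itself. Let $e(\phi)\leq e_1(\phi)$ be the first two min--max values of $h_\phi$ and let $\gap\phi:=e_1(\phi)-e(\phi)$. If $\gap\phi>0$, we denote by $q=q(\phi)$ the non-negative normalized ground state and by $S=S(\phi)$ the reduced resolvent, which vanishes on $q$ and inverts $h_\phi-e(\phi)$ on $q^\perp$. For a field $\phi$ with velocity $\pi$ we set
$$
\chi(\phi,\pi):=-S^2(\pi q)\,,\qquad\nu(\phi,\pi):=\langle\pi q,S^3(\pi q)\rangle\,.
$$
Finally, $\cY$ is the real space $L^1+L^\infty$ if $d=1$ and $L^2+L^\infty$ if $d=3$. We can now state the main theorem.

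\begin{theorem}\label{main}
For $M,g>0$ there are $c,C,\epsilon_0>0$ with the following property. Let $\epsilon\in(0,\epsilon_0]$ and $T\leq c\,\epsilon^{-2}$, and let $(\psi,\phi)$ solve \eqref{eq:lp} with $\psi_0=q(\phi_0)$, $\cE\leq M$ and $\gap\phi_t\geq g$ on $[0,T]$. Then for $0\leq t_0\leq t\leq T$,
\begin{gather}
\label{eq:main1}
\left\|\psi_t-e^{-i\epsilon^{-1}\int_0^t\left(e(\phi_s)-\epsilon^2\nu(\phi_s,\partial_s\phi_s)\right)ds}\,q(\phi_t)\right\|_2\leq C\epsilon\,,\\
\label{eq:main2}
\left\|\int_{t_0}^t\left(\partial_s^2\phi_s+\phi_s+\tfrac12Kq(\phi_s)^2\right)ds\right\|_\cY\leq C\epsilon^2(1+t-t_0)\,.
\end{gather}
\end{theorem}

The bound \eqref{eq:main2} says that, throughout this long interval, the field solves the reference equation \eqref{eq:ref} up to a mean error of order $\epsilon^2$.

The gap hypothesis follows from a condition on the initial data. For $d=3$, Feliciangeli, Rademacher and Seiringer \cite[Theorem 1.1]{FeRaSe} proved that there are $\eta,g>0$ such that $\gap\phi_t\geq g$ for all $t$ and $\epsilon$ whenever $\cE$ exceeds its minimum by at most $\eta$. (They take $\kappa=4(2\pi)^3$; other values follow by dilation.) For $d=1$ the minimal energy is $-\kappa^2/192$, and Proposition \ref{gap} gives
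\begin{equation}\label{eq:gap}
\gap\phi_t\geq-2\cE-\kappa^2/384\qquad\text{for all}\ t\ \text{and}\ \epsilon\,.
\end{equation}
Hence in one dimension Theorem \ref{main} applies to \emph{all} ground state data with $\cE<-\kappa^2/768$.

\smallskip

We derive Theorem \ref{main} from the stability of a corrected, or superadiabatic, ground state. This result allows general initial wave functions and reaches exponentially long times. Let
$$
\cK=\cK(M,g):=\left\{z=(\phi,\pi)\in\cF\times\cF:\ \|\phi\|_\cF+\|\pi\|_\cF\leq M\,,\ \gap\phi\geq g\right\}.
$$

\begin{theorem}\label{super}
For $M,g>0$ there are $c,C,\epsilon_0>0$ and, for $\epsilon\in(0,\epsilon_0]$, maps $\Psi_\epsilon:\cK\to H^1$ with
$$
\|\Psi_\epsilon\|_2=1\,,\qquad\|\Psi_\epsilon-q-i\epsilon\chi\|_{H^1}\leq C\epsilon^2\,,
$$
such that the following holds. Let $(\psi,\phi)$ solve \eqref{eq:lp} with $z_t:=(\phi_t,\partial_t\phi_t)\in\cK$ on $[0,T]$, and let $\delta_t:=(1-|\langle\Psi_\epsilon(z_t),\psi_t\rangle|^2)^{1/2}$. If
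$$
\delta_0\leq\tfrac15\qquad\text{and}\qquad T\leq c\,\min\left\{(\epsilon\delta_0)^{-1},\,e^{c/\epsilon}\right\},
$$
then
\begin{equation}\label{eq:super}
\tfrac12\delta_0-e^{-c/\epsilon}\leq\delta_t\leq2\delta_0+e^{-c/\epsilon}\qquad\text{for all}\ t\in[0,T]\,.
\end{equation}
\end{theorem}

In particular, as long as the gap persists, $\psi_t$ equals $q(\phi_t)$ up to a phase and an $L^2$-error $O(\epsilon)$ for times of order
\begin{itemize}
\item $\epsilon^{-2}$, if $\psi_0=q(\phi_0)$;
\item $\epsilon^{-3}$, if in addition $\dot\phi_0=0$, since then $\chi(z_0)=0$;
\item $e^{c/\epsilon}$, if $\psi_0=\Psi_\epsilon(z_0)$.
\end{itemize}
Replacing $q(\phi_0)$ by $\Psi_\epsilon(z_0)$ changes $\cE$ by $O(\epsilon^2)$, so the above criteria for the gap cover the last case as well.

Let us explain the mechanism. The construction of $\Psi_\epsilon$ alone does not give \eqref{eq:super}. The part of $\psi$ orthogonal to $\Psi_\epsilon$ exerts a force on the field, and the field acts back on $\Psi_\epsilon(z_t)$. A direct estimate of this feedback allows $\delta_t$ to grow like $e^{C\epsilon t}$. We show that the linearized feedback preserves, up to exponentially small errors, a symplectic form and a complex structure. Together they define a quadratic form which is comparable to $\delta_t^2$ and whose time derivative is, up to such errors, $O(\epsilon\delta_t^3)$. The complex structure exists because, above a ground state, the sum of two excitation energies is at least $2g$. No other information on the spectrum is used.

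We do not know whether the time $\epsilon^{-2}$ in Theorem \ref{main} is optimal. Removing the cubic term in the same way would require that no excitation energy be the sum of two others, which fails because of the continuous spectrum.

\smallskip

We end the introduction with a comparison with earlier work. Frank and Gang \cite{FrGa2} proved the rates \eqref{eq:short1}, with the $L^2$ norm, and \eqref{eq:short2} for $d=1$ on bounded time intervals, and they expected the rate $\epsilon$ to be optimal. They assume that $\langle x\rangle^2\phi_0,\langle x\rangle^2\dot\phi_0\in L^1$ and that $h_{V_t}$ has at all times exactly one negative eigenvalue and no zero-energy resonance. This excludes, for instance, the energy minimizing field $-2k^2\sech^2(kx)$, $k=\kappa/8$, which has the resonance $\tanh(kx)$. Theorem \ref{short} removes these hypotheses and includes $d=3$. Their dispersive method also yields a decay estimate for $\partial_t|\alpha_t|^2$, which we do not claim in our generality.

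For $d=3$, Leopold, Rademacher, Schlein and Seiringer \cite[Theorem II.1]{LeRaScSe} bounded the left side of \eqref{eq:main1}, without $\nu$, by $C\epsilon(1+t)$ under a gap hypothesis. The phase $\nu$ was introduced in \cite{FeRaSe}, where the bound was improved to $C\epsilon(1+t)^{1/2}e^{C\epsilon t}$ near the minimal energy. This is the strongest earlier result known to us. It is $O(\epsilon)$ only for $t=O(1)$ and does not tend to zero beyond times of order $\epsilon^{-1}\ln(1/\epsilon)$. In those papers the coupling constant is $\epsilon^{-1/2}$ and the time variable is $t/\epsilon$. Adiabatic theorems for other non-linear equations, on slow times of order one, can be found in \cite{BoSc,GaGr,FeJo,BaSc}.

Our construction of $\Psi_\epsilon$ uses the classical method of iteration with Cauchy estimates; see Neishtadt \cite{Nei} and MacKay \cite{Ma}, and Nenciu \cite{Nen} for the linear theory. Kristiansen and Wulff \cite{KrWu} obtained exponentially accurate slow manifolds for Hamiltonian systems with finitely many slow and infinitely many fast variables, and proved stability for slow times of order $\epsilon^{-1}$. Longer stability times are known in the case of a single fast frequency \cite{GeLe,BuHi}. The symplectic form below is obtained as in Dirac's theory of constraints \cite{Di}, and the complex structure by a transformation of Bogoliubov type. What we believe to be new is their combination into an exponentially accurate quadratic invariant, for a fast spectrum that is partly continuous and depends on the slow variables.


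\section{Superadiabatic ground states}\label{sec:super}

In this section we construct $\Psi_\epsilon$. Implied constants depend only on $M$ and $g$, and inner products are antilinear in the first entry.

\subsection{Preparations for the construction}

In both dimensions $(f,K\rho)_\cF=\int f\rho\,dx$. The inequalities of H\"older and Sobolev, together with duality, give
\begin{gather}
\label{eq:sob1}
\|fu\|_2\lesssim\|f\|_\cF\|u\|_{H^1}\,,\qquad\|K\re(\overline uv)\|_\cF\lesssim\|u\|_{H^1}\|v\|_2\,,\\
\label{eq:sob2}
\|fu\|_{H^{-1}}\lesssim\|f\|_\cY\|u\|_{H^1}\,,\qquad\|f\|_\cY\lesssim\|f\|_\cF\,,\qquad\|K\rho\|_\cY\lesssim\|\rho\|_1\,.
\end{gather}
For $d=3$ the last bound holds because $|x|^{-1}\in L^2+L^\infty$. It is the reason for introducing $\cY$, since on long intervals we control the remainder only in $L^2$.

Potentials in a bounded subset of $\cY$ are uniformly infinitesimally form bounded with respect to $-\Delta$. If $\phi\in\cF$, then $h_\phi$ has domain $H^2$ and essential spectrum $[0,\infty)$. Since $\|K|u|^2\|_\cF\lesssim\|u\|_2^{3/2}\|\nabla u\|_2^{1/2}$, a solution with $\cE\leq M$ satisfies, uniformly in $t$ and $\epsilon$,
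\begin{equation}\label{eq:apriori}
\|\psi_t\|_{H^1}+\|\phi_t\|_\cF+\|\partial_t\phi_t\|_\cF+\|\partial_t^2\phi_t\|_\cF\lesssim1\,.
\end{equation}

We regard all Banach spaces, including $L^2$ and $H^{\pm1}$, as \emph{real} spaces. Thus $\cB$ denotes bounded real-linear operators, adjoints refer to $\re\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)_\cF$, and multiplication by $i$ is a fixed operator with $i^*=-i$. Holomorphy refers to the abstract complexifications of these real spaces and is unrelated to this operator. In particular, bounded real-multilinear maps such as $(u,v)\mapsto K\re(\overline uv)$ extend holomorphically.

\begin{lemma}\label{pert}
There is an $s>0$, depending only on $M$ and $g$, with the following property. Let $\|\phi_*\|_\cF\leq M$ and let $e_*$ be a $g$-isolated eigenvalue of $h_{\phi_*}$ with real normalized eigenfunction $q_*$ and reduced resolvent $S_*$. Then $(e_*,q_*,S_*)\in\R\times H^1\times\cB(H^{-1},H^1)$ extends to a holomorphic function $(e,q,S)$, of norm $\lesssim1$, on the complex ball $\|\phi-\phi_*\|_\cY<s$. For real $\phi$ in this ball, $|e-e_*|<g/4$, $\langle q,q_*\rangle>0$, and $e$ is a simple eigenvalue of $h_\phi$ at distance at least $g/2$ from the rest of the spectrum, with real normalized eigenfunction $q$ and reduced resolvent $S$.
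\end{lemma}

\begin{proof}
The spectral theorem and the form bound give $|e_*|+\|q_*\|_{H^1}+\|S_*\|_{H^{-1}\to H^1}\lesssim1$. Consider the quadratic map
$$
\cY\times H^1(\R^d,\R)\times\R\ni(\phi,q,e)\mapsto\Big((h_\phi-e)q,\ \int q^2\,dx-1\Big)\in H^{-1}(\R^d,\R)\times\R\,.
$$
Its derivative in $(q,e)$ at $(\phi_*,q_*,e_*)$ has the inverse $(f,\sigma)\mapsto(S_*f+\frac\sigma2q_*,-\langle q_*,f\rangle)$, of norm $\lesssim1$. The holomorphic implicit function theorem yields $e$ and $q$ on a ball of uniform radius. With $p:=|q\rangle\langle q|$, a Neumann series then yields $S=(h_\phi-e+p)^{-1}-p$. By the form bound, all min--max values change by $O(s)$ for real $\phi$ in the ball. This gives the remaining assertions if $s$ is small.
\end{proof}

It follows that a continuous family of simple negative eigenvalues with real normalized eigenfunctions coincides locally with one of these branches. Differentiating the eigenvalue equation gives $Dq[f]=-S(fq)$.

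Let $Z:=\cY\times\cY$ and let $\cK_s$ be the open $s$-neighborhood of $\cK$ in the complexification of $Z$. Given a Banach space $\cX$, we say that a family of maps $F=F_\epsilon$, defined for small $\epsilon$, belongs to $\cA=\cA(\cX)$ if, for some $s>0$ independent of $\epsilon$, the maps are holomorphic on $\cK_s$, are bounded there uniformly in $\epsilon$, and send real points to $\cX$. The class $\cA$ is closed under bounded multilinear operations and, by Cauchy's estimate, under the Fr\'echet derivative $D=(D_\phi,D_\pi)$. We write $F\approx0$ if $e^{c/\epsilon}F\in\cA$ for some $c>0$.

The ground state quantities satisfy
\begin{equation}\label{eq:inA}
e\in\cA(\R)\,,\qquad q\in\cA(H^1)\,,\qquad S\in\cA(\cB(H^{-1},H^1))\,.
\end{equation}
Indeed, at real points the branches from Lemma \ref{pert} are the lowest eigenvalue, its non-negative eigenfunction and its reduced resolvent. If two of the balls meet, their intersection is convex and contains real points, so the extensions agree by the identity theorem.

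\subsection{An iteration lemma}

The next lemma will be used twice. The equation in it loses a derivative, and we solve it only up to an exponentially small error.

\begin{lemma}\label{iteration}
Let $y_0\in\cA(\cX)$. Assume that, for some $s>0$, the $\cX$-valued maps $G=G_\epsilon(z,y,p)$, with $y\in\cX$ and $p\in\cB(Z,\cX)$, extend holomorphically to
$$
\left\{z\in\cK_{2s}\,,\ \|y-y_0(z)\|+\|p-Dy_0(z)\|<2\right\}
$$
and are bounded there uniformly for small $\epsilon$. Then there is a $y\in\cA(\cX)$ with
$$
y-y_0-\epsilon\,G(\cdot,y,Dy)\approx0\,.
$$
\end{lemma}

\begin{proof}
We may assume that $y_0$ is bounded on $\cK_{2s}$. By Cauchy's estimate there is an $L\geq 1$ such that $G$ is bounded by $L$, and $L$-Lipschitz in $(y,p)$, on the subset where $\|y-y_0\|+\|p-Dy_0\|\leq1$. Put
$$
y_{n+1}:=y_0+\epsilon\,G(\cdot,y_n,Dy_n)\,,\qquad N_\sigma(y):=\sup_{\cK_\sigma}\left(\|y\|+\|Dy\|\right),
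$$
as well as $\eta:=4L\epsilon$ and $C_1:=L(1+s^{-1})$. Let $\epsilon$ be so small that $\eta\leq1$ and $2C_1\epsilon\leq1$. We claim that
$$
N_{s-n\eta}(y_{n+1}-y_n)\leq2^{-n}C_1\epsilon\qquad\text{if}\ 0\leq n\eta\leq s/2\,.
$$
For $n=0$ this follows from $\|y_1-y_0\|\leq L\epsilon$ on $\cK_{2s}$. If the claim holds for all indices below $n$, then $N_{s-(n-1)\eta}(y_j-y_0)\leq1$ for $j\leq n$. Hence $y_{n+1}$ is defined on $\cK_{s-(n-1)\eta}$, and the Lipschitz bound and Cauchy's estimate give
$$
N_{s-n\eta}(y_{n+1}-y_n)\leq(1+\eta^{-1})L\epsilon\,N_{s-(n-1)\eta}(y_n-y_{n-1})\,.
$$
Since $(1+\eta^{-1})L\epsilon\leq1/2$, the claim follows. Now take $y=y_n$ with $n=\lfloor s/(8L\epsilon)\rfloor$. The error is $y_n-y_{n+1}$, which is exponentially small on $\cK_{s/2}$.
\end{proof}

\subsection{Construction of $\Psi$}

From now on we omit the subscript $\epsilon$. A map $z\mapsto\Psi(z)$ determines a vector field on $Z$ and the derivative along it,
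$$
X(z):=\left(\pi,\,-\phi-\tfrac12K|\Psi(z)|^2\right),\qquad\cD F:=DF[X]\,.
$$

\begin{proposition}\label{manifold}
There are $\Psi\in\cA(H^1)$ and $\lambda\in\cA(\R)$ such that $\|\Psi\|_2=1$ at real points and
\begin{equation}\label{eq:invariance}
\varrho:=\cD\Psi+\frac i\epsilon(h_\phi-\lambda)\Psi\approx0\qquad\text{in}\ H^1\,.
\end{equation}
Moreover, $\Psi-q-i\epsilon\chi\in\epsilon^2\cA(H^1)$, and on $\cK$ one has, for $f\in\cY$,
\begin{equation}\label{eq:psibounds}
|\lambda-e+\epsilon^2\nu|\lesssim\epsilon^4\,,\qquad\|D_\pi\Psi[f]\|_{H^1}\lesssim\epsilon\|f\|_\cY\,,\qquad|\langle\Psi,D_\pi\Psi[f]\rangle|\lesssim\epsilon^2\|f\|_\cY\,.
\end{equation}
\end{proposition}

\begin{proof}
For an unknown $H^1$-valued function $y$ we set
$$
v:=Sy\,,\qquad\Phi:=q+i\epsilon v\,,\qquad n:=(1+\epsilon^2\|v\|_2^2)^{1/2}\,,\qquad\Psi:=\Phi/n\,.
$$
Then $\langle q,v\rangle=0$, so $\Psi$ is normalized. Whatever $y$ is, $\cD q=q':=-S(\pi q)$. Note that $\chi=Sq'$ and $\nu=\langle q',\chi\rangle$. Consider the equation
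\begin{equation}\label{eq:y}
y-q'-i\epsilon\,\cD v+\epsilon^2\langle q',v\rangle v\approx0\,.
\end{equation}
Since $\cD v=(DS[X])y+S(Dy[X])$, it has the form in Lemma \ref{iteration} with $y_0=q'$. By \eqref{eq:sob2} and \eqref{eq:inA}, $G$ is a polynomial in $y$, $p$ and $n^{-2}$ with coefficients in $\cA$, and $n^2=1+O(\epsilon^2)$ on the relevant complex domain. The lemma therefore provides a solution $y\in\cA(H^1)$. It follows that $\Psi,X\in\cA$ and that $\cD$ preserves $\cA$.

Let $\mu:=e-\epsilon^2\langle q',v\rangle$ and $\lambda:=\re\mu$. Using $(h_\phi-e)v=(1-|q\rangle\langle q|)y$ and $\langle q,\cD v\rangle=-\langle q',v\rangle$, we find
$$
(h_\phi-\mu)\Phi-i\epsilon\,\cD\Phi=i\epsilon\,(1-|q\rangle\langle q|)\left(y-q'-i\epsilon\,\cD v+\epsilon^2\langle q',v\rangle v\right).
$$
Thus $\varrho_1:=n^{-1}(\cD\Phi+i\epsilon^{-1}(h_\phi-\mu)\Phi)\approx0$ in $H^1$. We have $\varrho=\varrho_1+\gamma\Psi$ with the real number $\gamma=-n^{-1}\cD n-\epsilon^{-1}\im\mu$. Since $\Psi$ is normalized and $\lambda$ is real, $\re\langle\Psi,\varrho\rangle=0$. Hence $\gamma=-\re\langle\Psi,\varrho_1\rangle$, which proves \eqref{eq:invariance}.

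Applying $S$ to \eqref{eq:y} gives $v-\chi-i\epsilon S\cD v\in\epsilon^2\cA$. In particular $v-\chi\in\epsilon\cA$, which is the expansion of $\Psi$. The last two bounds in \eqref{eq:psibounds} follow from this expansion, because $D_\pi q=0$ and $\langle q,D_\pi\chi[f]\rangle=0$. Substituting once more gives $v-\chi-i\epsilon S\cD\chi\in\epsilon^2\cA$. The functions $q'$, $\chi$ and $S\cD\chi$ are real-valued, so $\re\langle q',v\rangle=\nu+O(\epsilon^2)$. This is the first bound in \eqref{eq:psibounds}.
\end{proof}


\section{Reminder on the first order adiabatic estimate}

By \eqref{eq:apriori}, the potential $\phi_t$ has two bounded time derivatives, so the linear adiabatic theorem applies to it. This gives \eqref{eq:first1} below, which for ground states is the estimate of \cite{LeRaScSe}. We include the short proof and add the observation that the averaged force on the field is smaller by another power of $\epsilon$.

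\begin{lemma}\label{first}
Let $(\psi,\phi)$ solve \eqref{eq:lp} with $\cE\leq M$. For $t\in[0,\tau]$ let $e_t$ be a $g$-isolated eigenvalue of $h_{\phi_t}$ with real normalized eigenfunction $q_t$, both continuous in $t$. Let $\theta\in\R$ and
$$
u_t:=e^{i\theta+i\epsilon^{-1}\int_0^te_s\,ds}\psi_t-q_t\,,\qquad J_t:=\int_0^t\left(\partial_s^2\phi_s+\phi_s+\tfrac12Kq_s^2\right)ds\,.
$$
Then for $t\in[0,\tau]$,
\begin{align}
\label{eq:first1}
\|u_t\|_2&\leq\|u_0\|_2+C\epsilon(1+t)\,,\\
\label{eq:first2}
\|J_t\|_\cF&\lesssim\epsilon(1+t)\sup_{s\leq t}\|u_s\|_2+\int_0^t\|u_s\|_{H^1}^2\,ds\,,\\
\label{eq:first3}
\|J_t\|_\cY&\lesssim\epsilon(1+t)\sup_{s\leq t}\|u_s\|_2+\int_0^t\|u_s\|_2^2\,ds\,.
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{pert} and \eqref{eq:apriori}, $q_t\in H^1$ and the reduced resolvent $S_t\in\cB(H^{-1},H^1)$ are $C^2$ in $t$, with derivatives up to order two of size $\lesssim1$. We have
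\begin{equation}\label{eq:u}
i\epsilon\partial_tu=(h_\phi-e)u-i\epsilon\partial_tq\,.
\end{equation}
Since $\partial_tq\perp q$, the function $\tilde u:=u-i\epsilon S\partial_tq$ solves $i\epsilon\partial_t\tilde u=(h_\phi-e)\tilde u+\epsilon^2\partial_t(S\partial_tq)$. Hence $|\partial_t\|\tilde u\|_2^2|\lesssim\epsilon\|\tilde u\|_2$, which gives \eqref{eq:first1}.

The real part of \eqref{eq:u} reads $(h_\phi-e)\re u=-\epsilon\partial_t\im u$, and $\|q+u\|_2=1$ implies $\langle q,\re u\rangle=-\frac12\|u\|_2^2$. Thus $\re u=-\epsilon S\partial_t\im u-\frac12\|u\|_2^2\,q$. We insert this into $|\psi|^2=q^2+2q\re u+|u|^2$ and obtain from \eqref{eq:lp}
$$
\partial_t^2\phi+\phi+\tfrac12Kq^2=\epsilon K\left(q\,S\partial_t\im u\right)-\tfrac12K\left(|u|^2-\|u\|_2^2\,q^2\right).
$$
The operator $f\mapsto K(q_tS_tf)$ and its time derivative are uniformly bounded from $H^{-1}(\R^d,\R)$ to $\cF$. Integration by parts therefore bounds the integral of the first term by $C\epsilon(1+t)\sup_s\|u_s\|_2$ in $\cF$. The second term is estimated in $\cF$ by \eqref{eq:sob1} and in $\cY$ by \eqref{eq:sob2}.
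\end{proof}


\section{The reference dynamics and the spectral gap}

\subsection{Existence of the reference dynamics and persistence of the gap}

For $d=1$ the first assertion of the next proposition is due to Frank and Gang \cite{FrGa2}.

\begin{proposition}\label{reference}
Under Assumption \ref{ass:main}, problem \eqref{eq:ref} has a unique maximal solution. It is smooth on $[0,T_*)$ and satisfies
\begin{equation}\label{eq:refenergy}
E_t+\|V_t\|_\cF^2+\|\partial_tV_t\|_\cF^2=\cE\,.
\end{equation}
If $\cE<0$, and if $d=1$ or $E_0=e(\phi_0)$, then $T_*=\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{pert} and \eqref{eq:sob1}, \eqref{eq:ref} is locally an ordinary differential equation for $V$ in $\cF$ with an analytic right side. This gives existence, uniqueness and smoothness. It also shows that $E_t$ is the $j$-th min--max value of $h_{V_t}$ for a fixed $j$. Equation \eqref{eq:refenergy} follows from $\partial_tE=(\partial_tV,KQ^2)_\cF$. Consequently $(Q,V)$ obeys the bounds \eqref{eq:apriori}.

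Suppose that $\cE<0$ and $T_*<\infty$. Then $(V_t,\partial_tV_t)$ converges in $\cF\times\cF$ as $t\to T_*$. The $j$-th min--max value of the limit is at most $\cE$, so it is a negative eigenvalue. It is simple if $d=1$ or $j=1$. Lemma \ref{pert}, applied at the limit, then continues the solution beyond $T_*$, a contradiction.
\end{proof}

\begin{proposition}\label{gap}
If $d=1$, then every solution of \eqref{eq:lp} satisfies \eqref{eq:gap}. There are ground state data with $\gap\phi_0\to0$ and $\cE\to-\kappa^2/768$.
\end{proposition}

\begin{proof}
We use the sharp Lieb--Thirring inequality \cite{LiTh}, which states that the negative eigenvalues $\mu_j$ of $-\partial_x^2+\phi$ satisfy $\sum_j|\mu_j|^{3/2}\leq\frac3{16}\int\phi^2\,dx$. Writing $e(\phi_t)=-k_0^2$ and $e_1(\phi_t)=-k_1^2$ with $k_j\geq0$, we get
$$
\cE\geq-k_0^2+\frac{16}{3\kappa}(k_0^3+k_1^3)=-\frac12\gap\phi_t+\sum_{j=0,1}\Big(\frac{16}{3\kappa}k_j^3-\frac12k_j^2\Big).
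$$
Each summand is minimal at $k=\kappa/16$, where it equals $-\kappa^2/1536$. This is \eqref{eq:gap}.

With this $k$, let $\phi_0=-2k^2\sum_\pm\sech^2(k(x\pm\ell))$ and $\dot\phi_0=0$, and let $\ell\to\infty$. Then $\int\phi_0^2\,dx\to\frac{32}3k^3$, and the trial functions $\sech(k(x\pm\ell))$ give $\limsup e_1(\phi_0)\leq-k^2$. By the Lieb--Thirring inequality, both $e(\phi_0)$ and $e_1(\phi_0)$ tend to $-k^2$. Hence $\cE\to-k^2+\frac{32}{3\kappa}k^3=-\kappa^2/768$.
\end{proof}

\subsection{Proof of Theorem \ref{short}}

Let $s_0>0$ be small, depending on $M$ and $g$, and let $[0,\tau]$ be the largest subinterval of $[0,T]$ starting at $0$ on which $w\leq s_0$. For $t\leq\tau$, Lemma \ref{pert}, applied at $(V_t,E_t,Q_t)$, gives a $g/2$-isolated eigenvalue $e_t$ of $h_{\phi_t}$ and an eigenfunction $q_t$ with
\begin{equation}\label{eq:lip}
|e_t-E_t|+\|q_t-Q_t\|_{H^1}\lesssim w(t)\,.
\end{equation}
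They are characterized by $|e_t-E_t|<g/4$ and $\langle q_t,Q_t\rangle>0$, and so they are continuous in $t$. We apply Lemma \ref{first} with $\theta=0$. Then $u_0=0$ and $\|u_t\|_2\lesssim\epsilon(1+t)$.

To pass to $H^1$, we note that $\langle\psi,h_\phi\psi\rangle=e+\langle u,(h_\phi-e)u\rangle$. Conservation of $\cE$, together with \eqref{eq:refenergy} and \eqref{eq:lip}, gives
$$
\langle u,(h_\phi-e)u\rangle=E-e+\|V\|_\cF^2-\|\phi\|_\cF^2+\|\partial_tV\|_\cF^2-\|\partial_t\phi\|_\cF^2\lesssim w\,.
$$
By the form bound,
\begin{equation}\label{eq:uh1}
\|u_t\|_{H^1}^2\lesssim\epsilon^2(1+t)^2+w(t)\,.
\end{equation}
The difference $W:=\phi-V$ satisfies $W_0=0$ and
$$
\partial_tW_t=J_t-\int_0^t\left(W_s+\tfrac12K(q_s^2-Q_s^2)\right)ds\,.
$$
From \eqref{eq:first2}, \eqref{eq:lip} and \eqref{eq:uh1} we obtain $w(t)\lesssim\epsilon^2(1+t)^3+\int_0^tw(s)\,ds$. Gronwall's inequality proves \eqref{eq:short2} on $[0,\tau]$. With $\hat\psi_t:=e^{i\epsilon^{-1}\int_0^tE_s\,ds}\psi_t$ we then have, on the same interval,
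$$
\|\hat\psi_t-Q_t\|_{H^1}\lesssim\|u_t\|_{H^1}+\|q_t-Q_t\|_{H^1}+\epsilon^{-1}\int_0^t|e_s-E_s|\,ds\leq Ce^{Ct}\epsilon\,.
$$
If $\tau<T$, then $Ce^{C\tau}\epsilon^2\geq w(\tau)=s_0$. In this case both bounds extend to $[\tau,T]$, with a larger $C$, because their left sides are $\lesssim1$. Next,
\begin{equation}\label{eq:hatpsi}
i\epsilon\partial_t\hat\psi=LR+W\hat\psi\,,
\end{equation}
and therefore $\partial_t\alpha=\langle\partial_tQ,\hat\psi-Q\rangle-i\epsilon^{-1}\langle Q,W\hat\psi\rangle$. This completes the proof of \eqref{eq:short1}.

For the lower bound let $\chi_t:=L_t^{-1}\partial_tQ_t$, the inverse being taken on $Q_t^\perp$. Pairing \eqref{eq:hatpsi} with $L^{-1}\chi$ gives
$$
\langle\chi,R\rangle=i\epsilon\|\chi\|_2^2+i\epsilon\langle L^{-1}\chi,\partial_t(\hat\psi-Q)\rangle-\langle L^{-1}\chi,W\hat\psi\rangle\,.
$$
We integrate over $[0,T]$ and integrate by parts in the middle term. By \eqref{eq:short1} and \eqref{eq:short2}, $\int_0^T\langle\chi,R\rangle\,dt=i\epsilon\int_0^T\|\chi\|_2^2\,dt+O(\epsilon^2)$ for fixed $T$. The Schwarz inequality yields \eqref{eq:lower}.

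Finally, if $E_0$ is the lowest eigenvalue, then so is $E_t$, and the two energy identities give
$$
g\|R\|_2^2\leq\langle\psi,L\psi\rangle=\|V\|_\cF^2-\|\phi\|_\cF^2+\|\partial_tV\|_\cF^2-\|\partial_t\phi\|_\cF^2-\langle\psi,W\psi\rangle\lesssim w\,.
$$
This is the last assertion of the theorem.
\qed


\section{Decomposition of solutions around $\Psi$}\label{sec:decomp}

In this section $(\psi,\phi)$ is a solution with $z_t\in\cK$ on $[0,T]$, and $\epsilon$ is small. No constant depends on $T$ or on the solution. We write $\omega:=e^{-c_0/\epsilon}$, where $c_0>0$ is so small that $\varrho$, $D\varrho$ and the error in \eqref{eq:riccati} below are $O(\omega)$ on $\cK$.

\subsection{The effective equations}

We introduce the following functions of $z$:
\begin{gather*}
\Pi:=1-|\Psi\rangle\langle\Psi|\,,\qquad H:=h_\phi-\lambda+|\Psi\rangle\langle\Psi|\,,\\
af:=\Pi D_\phi\Psi[f]\,,\qquad bf:=\Pi D_\pi\Psi[f]\,,\qquad mf:=\Pi(f\Psi)\,,\qquad B:=bm^*\,.
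\end{gather*}
By Proposition \ref{manifold} and \eqref{eq:sob1}, the maps $a$, $\epsilon^{-1}b$ and $m$ belong to $\cA(\cB(\cF,L^2))$. Their adjoints are taken between these spaces, so that
$$
m^*u=K\re(\overline\Psi\,\Pi u)\qquad\text{and}\qquad B\in\epsilon\cA(\cB(L^2))\,.
$$
The operator $b$ is also $O(\epsilon)$ from $\cY$ to $L^2$. The operator $H$ agrees with $h_\phi-\lambda$ on the range of $\Pi$ and differs from $h_\phi-e+|q\rangle\langle q|$ by $O(\epsilon)$. The gap and the form bound therefore give
\begin{equation}\label{eq:coercive}
\langle u,Hu\rangle\gtrsim\|u\|_{H^1}^2\qquad\text{on}\ \cK\,.
\end{equation}

Since $t\mapsto H(z_t)$ is a $C^1$ family in $\cB(H^2,L^2)$ of self-adjoint operators with domain $H^2$, there is a unitary propagator $U_t$ with $i\epsilon\partial_tU_t=H(z_t)U_t$ and $U_0=1$, and $t\mapsto U_tu$ belongs to $C([0,T],H^2)\cap C^1([0,T],L^2)$ for $u\in H^2$; see \cite[Theorem X.70]{ReSi}. We use it to remove the fast oscillations. For $t$-dependent vectors $u\in L^2$ and operators $A\in\cB(L^2)$ we put
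$$
\nabla_tu:=U\partial_t(U^*u)\,,\qquad\nabla_tA:=U\,\partial_t(U^*AU)\,U^*\,,
$$
and for $A\in\cB(\cF,L^2)$ we put $(\nabla_tA)f:=\nabla_t(Af)$. Derivatives of operators are taken in the strong sense. The product rule and the rule for inverses hold for $\nabla_t$, and $\nabla_ti=0$. If $u\in C([0,T],H^1)\cap C^1([0,T],H^{-1})$, then
\begin{equation}\label{eq:nabla}
\nabla_tu=\partial_tu+i\epsilon^{-1}Hu\,,
\end{equation}
provided the right side is continuous in $L^2$. To see this, differentiate $\langle U_tu',u_t\rangle$ for fixed $u'\in H^2$, integrate, and use the density of $H^2$.

We now decompose
\begin{equation}\label{eq:decomp}
\tilde\psi_t:=e^{i\epsilon^{-1}\int_0^t\lambda(z_s)\,ds}\psi_t=\beta_t\Psi(z_t)+\xi_t\quad\text{with}\quad\xi_t\perp\Psi(z_t)\,,\qquad r_t:=\overline{\beta_t}\,\xi_t\,.
\end{equation}
Then $\|\xi\|_2=\delta$, $|\beta|^2=1-\delta^2$ and $\|r\|_2^2=\delta^2(1-\delta^2)$. The field equation reads $\partial_tz=X(z)+(0,F)$, where
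\begin{equation}\label{eq:force}
F:=-\tfrac12K\left(|\psi|^2-|\Psi|^2\right)=-m^*r-\tfrac12K\left(|\xi|^2-\delta^2|\Psi|^2\right).
\end{equation}
By \eqref{eq:sob2}, $\|F+m^*r\|_\cY\lesssim\delta^2$ and $\|F\|_\cY\lesssim\delta$. In particular,
\begin{equation}\label{eq:chain}
\partial_t\left(A(z_t)\right)=\cD A+D_\pi A[F]=\cD A+O(\epsilon^j\delta)\qquad\text{if}\ A\in\epsilon^j\cA\,.
\end{equation}

\begin{lemma}[Equations for $r$ and $\beta$]\label{effeq}
$$
\|\nabla_tr-Br\|_2\lesssim\epsilon\delta^2+\omega\,,\qquad|\partial_t\beta|\lesssim\epsilon^2\delta+\epsilon\delta^2+\omega\,.
$$
\end{lemma}

\begin{proof}
Let $k:=(\partial_t+i\epsilon^{-1}(h_\phi-\lambda))\Psi(z_t)$. By \eqref{eq:invariance} and \eqref{eq:chain}, $k=\varrho+D_\pi\Psi[F]$. Thus, by \eqref{eq:psibounds} and \eqref{eq:force},
\begin{equation}\label{eq:k}
\|k\|_2\lesssim\epsilon\delta+\omega\,,\qquad|\langle\Psi,k\rangle|\lesssim\epsilon^2\delta+\omega\,,\qquad\|\Pi k+Br\|_2\lesssim\epsilon\delta^2+\omega\,.
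\end{equation}
Since $(\partial_t+i\epsilon^{-1}(h_\phi-\lambda))\tilde\psi=0$ and $\re\langle\Psi,k\rangle=0$, we have
$$
\partial_t\beta=\langle k,\tilde\psi\rangle=-\beta\langle\Psi,k\rangle+\langle k,\xi\rangle\,,
$$
which gives the second bound. By \eqref{eq:nabla}, $\nabla_t\xi=-(\partial_t\beta)\Psi-\beta k=-\beta\,\Pi k-\langle k,\xi\rangle\Psi$. Hence
$$
\nabla_tr=-\Pi k+\delta^2\,\Pi k-\overline\beta\langle k,\xi\rangle\Psi+\overline{\partial_t\beta}\,\xi\,.
$$
The last three terms are $O(\delta\|k\|_2)$, and the first bound follows from \eqref{eq:k}.
\end{proof}

The term $Br$ is the feedback described in the introduction. It is of size $\epsilon\delta$, and $B$ need not be antisymmetric.

\subsection{An almost invariant symplectic form}

Let
$$
\Lambda:=i-\epsilon\,(ab^*-ba^*)=i+O(\epsilon^2)\,.
$$
Formally, $\Lambda$ is a multiple of the matrix of Poisson brackets of the components of $r$ at $r=0$, and $\Lambda^{-1}$ defines the symplectic form transverse to the graph of $\Psi$. We verify its invariance by a direct computation.

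\begin{lemma}[Equation for $\Lambda$]\label{poisson}
In $\cB(L^2)$,
$$
\nabla_t\Lambda=B\Lambda+\Lambda B^*+O(\epsilon^2\delta+\omega)\,.
$$
\end{lemma}

\begin{proof}
Let $\cL:=\cD+i\epsilon^{-1}(h_\phi-\lambda)$, acting on $H^1$-valued functions of real $z$. Then $\cL\Psi=\varrho$ and $\cD\langle\Psi,u\rangle=\langle\varrho,u\rangle+\langle\Psi,\cL u\rangle$, so
\begin{equation}\label{eq:commute}
\cL(\Pi u)=\Pi\cL u-\langle\varrho,u\rangle\Psi-\langle\Psi,u\rangle\varrho\,.
\end{equation}
We differentiate $\cL\Psi=\varrho$ in a fixed direction $\zeta=(f_1,f_2)\in\cF\times\cF$ of norm one and obtain
\begin{equation}\label{eq:differentiated}
\cL\partial_\zeta\Psi+D\Psi[\partial_\zeta X]+i\epsilon^{-1}(f_1-\partial_\zeta\lambda)\Psi=\partial_\zeta\varrho\,.
\end{equation}
Put $u:=\Pi\partial_\zeta\Psi=af_1+bf_2$. Since $\re\langle\Psi,\partial_\zeta\Psi\rangle=0$, we have $K\re(\overline\Psi\partial_\zeta\Psi)=m^*u$, and therefore $\partial_\zeta X=(f_2,-f_1-m^*u)$. Applying $\Pi$ to \eqref{eq:differentiated} and using \eqref{eq:commute} gives
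$$
\cL u=Bu+bf_1-af_2-i\epsilon^{-1}mf_1+O(\omega)\qquad\text{in}\ L^2\,.
$$
By \eqref{eq:nabla} and \eqref{eq:chain}, this means that along the solution
\begin{align*}
\nabla_ta&=Ba+b-i\epsilon^{-1}m+O(\delta+\omega)\,,\\
\nabla_tb&=Bb-a+O(\epsilon\delta+\omega)
\end{align*}
in $\cB(\cF,L^2)$. The right sides are norm continuous in $t$, so $U^*a$, $U^*b$ and their adjoints are strongly $C^1$. Since $b=O(\epsilon)$ and $mb^*=B^*$,
$$
\nabla_t(ab^*)=Bab^*+ab^*B^*+bb^*-aa^*-\epsilon^{-1}iB^*+O(\epsilon\delta+\omega)\,.
$$
We subtract the adjoint equation. The term $bb^*-aa^*$ cancels, and $(iB^*)^*=-Bi$. Thus $A:=ab^*-ba^*$ satisfies
$$
\nabla_tA=BA+AB^*-\epsilon^{-1}(Bi+iB^*)+O(\epsilon\delta+\omega)\,.
$$
Multiplication by $-\epsilon$ gives the lemma.
\end{proof}

\subsection{Removing the antilinear part of $B$}

We split $B=B_++B_-$, where $B_\pm:=\frac12(B\mp iBi)$. Then $B_+$ commutes with $i$, and $B_-$ lies in the space $\cB_-\subset\cB(L^2)$ of operators that anticommute with $i$. The next lemma is the step that requires a ground state.

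\begin{lemma}\label{sylvester}
The formula $\Sigma Y:=\int_0^\infty e^{-\tau H}Ye^{-\tau H}\,d\tau$ defines $\Sigma\in\cA(\cB(\cB_-))$. For $z\in\cK$, $Y\in\cB_-$ and $u,u'\in H^2$,
\begin{equation}\label{eq:sylvester}
\re\langle Hu,(\Sigma Y)u'\rangle+\re\langle u,(\Sigma Y)Hu'\rangle=\re\langle u,Yu'\rangle\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $H\in\cA(\cB(H^1,H^{-1}))$. By \eqref{eq:coercive} and Cauchy's estimate there are $s,c_1,C_1>0$ such that, for $z\in\cK_s$, the quadratic form of $H(z)$ on the complexification of $H^1$ has modulus at most $C_1\|u\|_{H^1}^2$ and real part at least $c_1\|u\|_{H^1}^2$. Hence $H(z)$ is m-sectorial, with a sector independent of $z$, and $\|e^{-\tau H(z)}\|\leq e^{-c_1\tau}$; see \cite[Sections VI.2 and IX.1]{Ka}. Outside this sector the resolvent is holomorphic in $z$, by the Lax--Milgram lemma and a Neumann series. For $\tau>0$ the semigroup is an integral of the resolvent over a fixed contour, which converges in norm uniformly in $z$. So the semigroup is holomorphic in $z$, and $\Sigma$ is holomorphic and uniformly bounded. It preserves $\cB_-$ because $H$ commutes with $i$. Equation \eqref{eq:sylvester} follows by integrating $\frac d{d\tau}\re\langle e^{-\tau H}u,Ye^{-\tau H}u'\rangle$ over $(0,\infty)$.
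\end{proof}

\begin{lemma}[An almost invariant complex structure]\label{complex}
There is a map $I:\cK\to\cB(L^2)$ with $I=i+O(\epsilon^2)$ such that, along the solution,
$$
\nabla_tI=BI-IB+O(\epsilon^2\delta+\omega)\,.
$$
\end{lemma}

\begin{proof}
For an unknown $\cB_-$-valued function $Y$ let $\Gamma:=-i\epsilon^2\,\Sigma Y$, and consider the Riccati equation
\begin{equation}\label{eq:riccati}
\epsilon Y+\cD\Gamma-B_--[B_+,\Gamma]+\Gamma B_-\Gamma\approx0\,.
\end{equation}
All its terms lie in $\cB_-$. After division by $\epsilon$ it has the form in Lemma \ref{iteration}, with
$$
y_0=\epsilon^{-1}B_-\in\cA\,,\qquad G=\epsilon^{-2}\left([B_+,\Gamma]-\Gamma B_-\Gamma-\cD\Gamma\right).
$$
By Lemma \ref{sylvester}, $G$ is a polynomial in $(Y,DY)$ with coefficients in $\cA$. So \eqref{eq:riccati} has a solution $Y\in\cA(\cB_-)$, and $\Gamma\in\epsilon^2\cA$.

Let $u_t=U_tu_0$ and $u'_t=U_tu'_0$ with $u_0,u'_0\in H^2$. Since $i\epsilon^{-1}\Gamma=-\epsilon^{-1}\Gamma i=\epsilon\Sigma Y$, equation \eqref{eq:sylvester} gives
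\begin{align*}
\partial_t\re\langle u,\Gamma u'\rangle&=\re\langle u,(\partial_t\Gamma)u'\rangle+\epsilon\re\langle Hu,(\Sigma Y)u'\rangle+\epsilon\re\langle u,(\Sigma Y)Hu'\rangle\\
&=\re\langle u,(\partial_t\Gamma+\epsilon Y)u'\rangle\,.
\end{align*}
By density, $U^*\Gamma U$ is strongly $C^1$ and $\nabla_t\Gamma=\partial_t\Gamma+\epsilon Y$. Now let $N:=1+\Gamma$ and $B':=B_++B_-\Gamma$. By \eqref{eq:chain} and \eqref{eq:riccati},
$$
\nabla_tN=B_-+[B_+,\Gamma]-\Gamma B_-\Gamma+O(\epsilon^2\delta+\omega)=BN-NB'+O(\epsilon^2\delta+\omega)\,.
$$
Therefore $I:=NiN^{-1}$ satisfies
$$
\nabla_tI=BI-IB-N[B',i]N^{-1}+O(\epsilon^2\delta+\omega)\,.
$$
The commutator vanishes, since both $B_-$ and $\Gamma$ anticommute with $i$.
\end{proof}


\section{Bounds on $r$}

\subsection{The control function and its bound}

In the setting of Section \ref{sec:decomp} we define the corrected number of excitations
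$$
\cM(t):=\re\left\langle r_t,\,\Lambda(z_t)^{-1}I(z_t)\,r_t\right\rangle.
$$

\begin{proposition}\label{control}
On $[0,T]$,
$$
\cM=\left(1+O(\epsilon^2)\right)\delta^2(1-\delta^2)\qquad\text{and}\qquad|\partial_t\cM|\lesssim\delta\,(\epsilon\delta^2+\omega)\,.
$$
\end{proposition}

\begin{proof}
The operator $A:=\Lambda^{-1}I$ equals $1+O(\epsilon^2)$, which gives the first assertion. By Lemmas \ref{poisson} and \ref{complex},
\begin{align*}
\nabla_tA&=-\Lambda^{-1}(B\Lambda+\Lambda B^*)\Lambda^{-1}I+\Lambda^{-1}(BI-IB)+O(\epsilon^2\delta+\omega)\\
&=-B^*A-AB+O(\epsilon^2\delta+\omega)\,.
\end{align*}
Since $U$ is unitary,
$$
\partial_t\cM=\re\langle\nabla_tr,Ar\rangle+\re\langle r,A\nabla_tr\rangle+\re\langle r,(\nabla_tA)r\rangle\,.
$$
We insert $\nabla_tr=Br+O(\epsilon\delta^2+\omega)$ from Lemma \ref{effeq}. The four terms containing $B$ cancel. What remains is bounded by a constant times $\delta(\epsilon\delta^2+\omega)+\delta^2(\epsilon^2\delta+\omega)$, and $\delta\leq1$.
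\end{proof}

\subsection{Proof of Theorem \ref{super}}

We take $\Psi_\epsilon$ from Proposition \ref{manifold}. Let $c\leq c_0/2$ be a constant to be chosen and put $\eta:=e^{-c/\epsilon}$, so that $\omega\leq\eta^2$. Once $c$ is fixed, we choose $\epsilon_0$ so small that $\eta\leq1/10$.

Let $[0,\tau]$ be the largest subinterval of $[0,T]$ starting at $0$ on which $\delta_t\leq2\delta_0+\eta$. There $\delta_t\leq1/2$, so for small $\epsilon$ Proposition \ref{control} gives
$$
\tfrac45\,\delta_t\leq\cM(t)^{1/2}\leq\tfrac{11}{10}\,\delta_t\qquad\text{and}\qquad|\partial_t\cM|\leq2C_1\,\cM^{1/2}\left(\epsilon\delta_0^2+\eta^2\right),
$$
with $C_1$ independent of $c$. We integrate the derivative of $(\cM+\sigma)^{1/2}$ and let $\sigma\downarrow0$. By the assumption on $T$,
$$
\left|\cM(t)^{1/2}-\cM(0)^{1/2}\right|\leq C_1T\left(\epsilon\delta_0^2+\eta^2\right)\leq C_1c\,(\delta_0+\eta)\,.
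$$
We now choose $c$ with $C_1c\leq1/4$ and obtain
$$
\tfrac12\delta_0-\tfrac14\eta\leq\delta_t\leq\tfrac{27}{16}\delta_0+\tfrac5{16}\eta\qquad\text{on}\ [0,\tau]\,.
$$
The right side is strictly smaller than $2\delta_0+\eta$. Since $\delta_t$ is continuous, $\tau=T$, and \eqref{eq:super} follows.
\qed

\subsection{Proof of Theorem \ref{main}}

By \eqref{eq:apriori}, $z_t\in\cK(M',g)$ on $[0,T]$, with $M'$ depending only on $M$. Since $\psi_0=q(\phi_0)=\Psi(z_0)+O(\epsilon)$, we have $\delta_0+|\beta_0-1|\lesssim\epsilon$. Thus Theorem \ref{super} applies if $T\leq c\,\epsilon^{-2}$ and $c$ and $\epsilon$ are small, and it gives $\delta_t\lesssim\epsilon$ on $[0,T]$. By Lemma \ref{effeq}, $|\partial_t\beta|\lesssim\epsilon^3$, so $|\beta_t-1|\lesssim\epsilon$ on $[0,T]$. The decomposition \eqref{eq:decomp} now yields
$$
\|\tilde\psi_t-q(\phi_t)\|_2\leq|\beta_t-1|+\delta_t+\|\Psi(z_t)-q(\phi_t)\|_2\lesssim\epsilon\,.
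$$
By \eqref{eq:psibounds}, replacing $\lambda$ by $e-\epsilon^2\nu$ changes the phase of $\tilde\psi_t$ by $O(\epsilon^3T)=O(\epsilon)$. This proves \eqref{eq:main1}.

It suffices to prove \eqref{eq:main2} for $t-t_0\leq1$, since the general case follows by summation. We apply Lemma \ref{first} with initial time $t_0$ and $q_t=q(\phi_t)$. By \eqref{eq:main1} we can choose $\theta$ such that $\|u_{t_0}\|_2\lesssim\epsilon$. Then \eqref{eq:first1} gives $\|u_s\|_2\lesssim\epsilon$ on $[t_0,t]$, and \eqref{eq:first3} gives \eqref{eq:main2}.
\qed


\end{document}
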